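\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $2$-variation of circular means]
{An elementary proof of the lower bound for the $2$-variation of circular means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42B15}
\keywords{Circular means, $2$-variation, Fourier coefficients, Besicovitch sets}

\begin{abstract}
Beltran, Carbery, Roncal and Seeger showed that the local $2$-variation of circular means is unbounded on every $L^p(\R^2)$, and that for $p>2$ its norm on functions of exponential type $\lambda$ is at least $c(\log\lambda)^{1/2-1/p}$. We give a short self-contained proof. It bounds the variation from below by a single Fourier coefficient in the radius. This coefficient is a convolution with an explicit kernel, which can be tested directly on a Besicovitch family of tubes.
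\end{abstract}

\maketitle

\section{Introduction}

For a function $f$ on $\R^2$ write
\[
A_tf(x)=\frac1{2\pi}\int_0^{2\pi}f\big(x-t(\cos\alpha,\sin\alpha)\big)\ud\alpha
\]
for its mean over the circle with centre $x$ and radius $t$. The $r$-variation of these means over $I=[1,2]$ is
\[
V_r^IAf(x)=\sup\Big(\sum_{j}|A_{t_{j+1}}f(x)-A_{t_j}f(x)|^r\Big)^{1/r},
\]
where the supremum runs over all finite increasing sequences $(t_j)$ in $I$. Bounds for this operator refine the local form of Bourgain's circular maximal theorem \cite{Bourgain}. For $2<p<\infty$, Jones, Seeger and Wright \cite{JSW} established $L^p$-boundedness when $r>\max\{2,p/2\}$, and boundedness fails when $r<\max\{2,p/2\}$; see \cite{BORSS} for further estimates. The endpoint $r=2$, $2<p\le4$, was settled by Beltran, Carbery, Roncal and Seeger \cite{BCRS}. In this note we give a simpler proof of their two theorems.

\begin{thm}[\cite{BCRS}]\label{thm:main}
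Let $1\le p\le\infty$. There is no constant $C$ such that $\|V_2^IAf\|_p\le C\|f\|_p$ for all $f\in\cS(\R^2)$.
\end{thm}

The second theorem gives a rate of growth. Denote by $E(\lambda)$ the class of tempered distributions $f$ with $\operatorname{supp}\widehat f\subset\{|\xi|\le\lambda\}$, and put
\[
B_p(\lambda)=\sup\big\{\|V_2^IAf\|_p:\ f\in E(\lambda),\ \|f\|_p\le1\big\}.
\]

\begin{thm}[\cite{BCRS}]\label{thm:log}
There are absolute constants $c>0$ and $\lambda_0>1$ such that
\[
B_p(\lambda)\ge c\,(\log\lambda)^{\frac12-\frac1p}
\qquad\text{for } 2<p\le\infty,\ \lambda>\lambda_0 .
\]
The bound is realized by a Schwartz function which does not depend on $p$.
\end{thm}

In \cite{BCRS} the constants are allowed to depend on $p$. The proof there passes from the variation to a square function for circular means, then to one for the half-wave propagator, and then to the annulus multipliers of C\'ordoba \cite{Cordoba}. These reductions use the circular maximal theorem, a Besov embedding, stationary phase, and a summation over time scales. The norm of the multiplier is finally bounded from below by a Besicovitch set argument, which requires an analysis of its kernel in each direction. (For related lower bounds for radial multipliers see \cite[\S8]{ADHPR} and \cite{FS}.)

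We replace all of the reductions by the pointwise inequality
\[
V_2^IAf(x)\ge 2\sqrt M\,\Big|\int_1^2e^{2\pi iMt}A_tf(x)\ud t\Big|,\qquad M=1,2,\dots
\]
The integral is the convolution of $f$ with a kernel given by an explicit formula, so its size on a tube can be read off from Pythagoras' theorem. We work directly in $L^p$, $p>2$, and need neither duality nor Khinchine's inequality. Earlier work is cited below only to give credit; no result from it is assumed.

\subsubsection*{Notation}
The area of a set $U$ is $|U|$ and its indicator function is $\one_U$. The constants implicit in $\lesssim$ and $\gtrsim$ are absolute.

\section{Proof of Theorem \ref{thm:log}}

We use three lemmas: the pointwise inequality, a construction of tubes, and a lower bound for one tube. As in \cite{BCRS}, the idea of adding modulated tubes with random signs comes from Fefferman's work on the ball multiplier \cite{Fefferman}.

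The first lemma is the classical decay estimate for the Fourier coefficients of a function of bounded $2$-variation, applied in the radius. See \cite{SW} for estimates of this kind.

\begin{lemma}\label{lem:pointwise}
Let $M$ be a positive integer, let $\mu=2\pi M$, and define
\[
K(z)=\frac{e^{i\mu|z|}}{2\pi|z|}\,\one_{[1,2]}(|z|),\qquad z\in\R^2 .
\]
Then $V_2^IAf(x)\ge2\sqrt M\,|K*f(x)|$ for all $f\in\cS(\R^2)$ and $x\in\R^2$.
\end{lemma}

\begin{proof}
Put $a(t)=A_tf(x)$ and $h=1/(2M)$. Using polar coordinates, and then $e^{i\mu h}=-1$, we have
\begin{equation}\label{eq:fold}
\begin{aligned}
K*f(x)&=\int_1^2e^{i\mu t}a(t)\ud t\\
&=\int_1^{1+h}e^{i\mu t}\sum_{j=0}^{M-1}\big[a(t+2jh)-a(t+2jh+h)\big]\ud t .
\end{aligned}
\end{equation}
The sum consists of $M$ increments of $a$ over disjoint subintervals of $I$. By the Cauchy--Schwarz inequality its modulus is at most $\sqrt M\,V_2^IAf(x)$. Since $h\sqrt M=1/(2\sqrt M)$, the lemma follows.
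\end{proof}

Next we construct the tubes. The lines are, up to normalization, those of Keich \cite{Keich}, who refined the Perron--Schoenberg construction. The method of estimating the area by covering vertical sections is also known; compare \cite{Bishop,Wolff}.

Let $n\ge3$ and $\delta=2^{-n}$. For $\nu=(\nu_1,\dots,\nu_n)\in\{0,1\}^n$ set
\begin{equation}\label{eq:lines}
\ell_\nu(s)=\sum_{k=1}^n\nu_k2^{-k}\Big(s-\frac k{8n}\Big).
\end{equation}
This is an affine function whose slope $m_\nu$ lies in $[0,1]$. Along its graph we place two parallelograms, each of area $\delta/8$:
\begin{align*}
P_\nu&=\{(s,\ell_\nu(s)+w):\ 0\le s\le\tfrac18,\ 0\le w<\delta\},\\
Q_\nu&=\{(s,\ell_\nu(s)+w):\ \tfrac98\le s\le\tfrac54,\ 0\le w<\delta\}.
\end{align*}

\begin{lemma}\label{lem:tubes}
The $Q_\nu$ are pairwise disjoint, and $U=\bigcup_\nu P_\nu$ has area at most $1/n$.
\end{lemma}

\begin{proof}
Suppose that $\nu$ and $\nu'$ first differ in position $j$, say $\nu_j=1$ and $\nu_j'=0$. For $s\ge9/8$ the numbers $s-k/(8n)$, $1\le k\le n$, are at least $1$ and decrease with $k$. Hence
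\[
\ell_\nu(s)-\ell_{\nu'}(s)\ge\Big(s-\frac j{8n}\Big)\Big(2^{-j}-\sum_{k=j+1}^n2^{-k}\Big)\ge\delta,
\]
and $Q_\nu\cap Q_{\nu'}=\emptyset$.

Now let $1\le j\le n$ and fix $s\in[\frac{j-1}{8n},\frac j{8n}]$. As $\nu$ varies, the sum of the first $j$ terms in \eqref{eq:lines} takes at most $2^j$ values. The remaining terms are nonpositive, and their sum has modulus at most
\[
\sum_{k>j}2^{-k}\,\frac{k-j+1}{8n}=\frac{3\cdot2^{-j}}{8n}\le\frac{2^{-j}}n .
\]
The vertical section of $U$ at $s$ is therefore covered by $2^j$ intervals of length $2^{-j}/n+\delta$. Integration in $s$ gives
\[
|U|\le\frac1{8n}\sum_{j=1}^n\Big(\frac1n+2^{j-n}\Big)\le\frac3{8n}.\qedhere
\]
\end{proof}

From now on $K$ is the kernel of Lemma \ref{lem:pointwise} with
\[
M=\tfrac18\delta^{-2}=2^{2n-3},\qquad \mu=\tfrac\pi4\delta^{-2}.
\]
Fix once and for all $\phi\in\cS(\R^2)\cap E(1)$ with $\int\phi=1$, and write $\phi_\mu=\mu^2\phi(\mu\,\cdot)$. Let $e_\nu$ be the unit vector in the direction of $(1,m_\nu)$, and define
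\[
f_\nu(y)=e^{-i\mu\inn y{e_\nu}}\,(\phi_\mu*\one_{Q_\nu})(y).
\]
The convolution with $\phi_\mu$ is there only to ensure that $f_\nu\in\cS(\R^2)\cap E(2\mu)$.

\begin{lemma}\label{lem:onetube}
There is an absolute constant $n_0$ such that, for $n\ge n_0$ and all $\nu$,
\[
|K*f_\nu(x)|\ge\delta/300,\qquad x\in P_\nu .
\]
\end{lemma}

\begin{proof}
Put $G(z)=K(z)e^{-i\mu\inn z{e_\nu}}$. Then $|G|\le1$, and since $K$ is even,
\begin{equation}\label{eq:G}
|K*f_\nu(x)|=\Big|\int G(y-x)\,(\phi_\mu*\one_{Q_\nu})(y)\ud y\Big| .
\end{equation}
For $x\in P_\nu$ and $y\in Q_\nu$, the difference $z=y-x$ has the form
\[
z=r(1,m_\nu)+(0,w),\qquad 1\le r\le\tfrac54,\quad |w|\le\delta\le\tfrac18 .
\]
Thus $1\le|z|\le2$ and $\inn z{e_\nu}>0$, and the component of $z$ orthogonal to $e_\nu$ has length at most $\delta$. It follows that
\[
0\le\mu\big(|z|-\inn z{e_\nu}\big)=\mu\,\frac{|z|^2-\inn z{e_\nu}^2}{|z|+\inn z{e_\nu}}\le\mu\delta^2=\frac\pi4 .
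\]
So $G(z)$ has argument in $[0,\pi/4]$ and modulus at least $1/(4\pi)$, whence
\[
\operatorname{Re}\int_{Q_\nu}G(y-x)\ud y\ge\frac{|Q_\nu|}{8\pi}=\frac\delta{64\pi}.
\]

It remains to account for $\phi_\mu$. The set $Q_\nu$ is convex with diameter less than $1$. Integrating along lines parallel to a vector $v$, we see that $\|\one_{Q_\nu}(\cdot-v)-\one_{Q_\nu}\|_1\le2|v|$. Therefore
\[
\|\phi_\mu*\one_{Q_\nu}-\one_{Q_\nu}\|_1\le2\int|v|\,|\phi_\mu(v)|\ud v\lesssim\mu^{-1}\lesssim\delta^2 .
\]
Hence \eqref{eq:G} is at least $\delta/(64\pi)-O(\delta^2)$, which exceeds $\delta/300$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}, conclusion]
Given a large $\lambda$, choose $n$ with $4^{n+1}\le\lambda<4^{n+2}$. Then $n\ge n_0$, $n\gtrsim\log\lambda$ and $2\mu\le\lambda$. For signs $\varepsilon_\nu=\pm1$ consider
\[
f=\sum_\nu\varepsilon_\nu f_\nu\in\cS(\R^2)\cap E(\lambda).
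\]
The $Q_\nu$ are disjoint, so $|f|\le|\phi_\mu|*\one_Q$, where $Q=\bigcup_\nu Q_\nu$ has area $1/8$. Consequently
\begin{equation}\label{eq:upper}
\|f\|_q\le\|\phi\|_1,\qquad1\le q\le\infty .
\end{equation}
When we average $\int_U|K*f|^2$ over all choices of signs, the cross terms cancel. By Lemma \ref{lem:onetube} the average is
\[
\sum_\nu\int_U|K*f_\nu|^2\ge\sum_\nu|P_\nu|\Big(\frac\delta{300}\Big)^2\gtrsim\delta^2 .
\]
Fix signs for which $\|K*f\|_{L^2(U)}\gtrsim\delta$. Since $M=\delta^{-2}/8$, Lemma \ref{lem:pointwise} gives
\begin{equation}\label{eq:lower}
\|V_2^IAf\|_{L^2(U)}\gtrsim1 .
\end{equation}
For $2<p\le\infty$, H\"older's inequality and $|U|\le1/n$ now yield
\[
\|V_2^IAf\|_p\ge|U|^{\frac1p-\frac12}\,\|V_2^IAf\|_{L^2(U)}\gtrsim n^{\frac12-\frac1p}\gtrsim(\log\lambda)^{\frac12-\frac1p}.
\]
In view of \eqref{eq:upper}, the function $f/\|\phi\|_1$ proves the theorem.
\end{proof}

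\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $p>2$ is contained in Theorem \ref{thm:log}. For $1\le p\le2$ we use a truncated form of Stein's example \cite{Stein}. Given $0<\eta<1/8$, take $F\in C_c^\infty((\eta/2,1/2))$ with $0\le F(r)\le1/r$ and $F(r)=1/r$ on $[\eta,1/4]$. The function $f(y)=F(|y|)$ is supported in a set of area less than $1$, so $\|f\|_p\le\|f\|_2\lesssim(\log\frac1\eta)^{1/2}$. If $1\le|x|\le3/2$, then $A_2f(x)=0$, and so
\[
V_2^IAf(x)\ge A_{|x|}f(x)=\frac1\pi\int_0^\pi F\big(2|x|\sin\tfrac\alpha2\big)\ud\alpha
\ge\frac1{\pi|x|}\int_0^{1/2}F(r)\ud r\gtrsim\log\frac1\eta .
\]
Thus $\|V_2^IAf\|_p/\|f\|_p\to\infty$ as $\eta\to0$.
\end{proof}

\begin{remark}
For $2<p<\infty$ one has $\|g\|_{L^2(U)}\le C_p|U|^{1/2-1/p}\|g\|_{L^{p,\infty}}$. Hence \eqref{eq:upper} and \eqref{eq:lower} show that $V_2^IA$ is not even bounded from $L^1\cap L^\infty$ to $L^{p,\infty}$. Also, \eqref{eq:fold} gives $|K*f(x)|\le\int_1^{2-h}|A_{t+h}f(x)-A_tf(x)|\ud t$ with $h=1/(2M)$. Theorem \ref{thm:log} therefore remains true when $V_2^IAf(x)$ is replaced by
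\[
\sup_{0<h<1}h^{-1/2}\int_1^{2-h}|A_{t+h}f(x)-A_tf(x)|\ud t .
\]
This is the $B^{1/2}_{1,\infty}(I)$ seminorm of $t\mapsto A_tf(x)$, defined by differences, and it is dominated by the corresponding $B^{1/2}_{2,\infty}(I)$ seminorm. A statement of this type for $B^{1/2}_{2,\infty}$ appears in the closing remark of \cite{BCRS}.
\end{remark}

\end{document}
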